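\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}

\title[Sample path MDP in the SSEP by stirring]{A stirring proof of the sample path MDP for the current and the tagged particle in the SSEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

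\begin{abstract}
We give a short proof of the sample path moderate deviation principles (MDP) of Xue and Zhao for the current and the tagged particle in the symmetric simple exclusion process. The proof conditions on the stirring process and uses no hydrodynamic limit. It covers all scales $\sqrt N\ll a_N\ll N$, which removes a logarithmic factor from their assumption.
\end{abstract}

\maketitle

\section{Introduction}

In the symmetric simple exclusion process (SSEP) on $\Z$, every particle tries to jump to each neighboring site at rate $1/2$, and succeeds when that site is empty. We consider the process in equilibrium at density $\rho\in(0,1)$ and study the current $J(t)$ through a fixed bond and the position $X(t)$ of a tagged particle. Both have Gaussian fluctuations of order $t^{1/4}$, by the work of Arratia \cite{A83} and of De Masi and Ferrari \cite{DF}. Peligrad and Sethuraman \cite{PS} proved that their rescaled paths converge to fractional Brownian motions of Hurst index $1/4$.

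Moderate deviations were obtained by Xue and Zhao, first at a fixed time \cite{XZ1} and then for the paths $t\mapsto J(tN^2)/a_N$ and $t\mapsto X(tN^2)/a_N$ when $\sqrt{N\log N}\ll a_N\ll N$ \cite{XZ2}. Their proof starts from the MDP of Gao and Quastel \cite{GQ} for the density field, transfers it to the current through super-exponential estimates, and solves the resulting variational problem by Fourier analysis. In \cite{XZ3} they replaced the last step by a simpler argument based on the contraction principle, and also treated weakly asymmetric dynamics. That proof still needs the MDP for the density field and the transfer estimates. They note there that the result should hold for $\sqrt N\ll a_N\ll N$, and leave this open.

The purpose of this paper is to prove the theorems of \cite{XZ2} without the density field. We obtain them for all $\sqrt N\ll a_N\ll N$ and in the uniform topology; see Theorems \ref{thm:cur} and \ref{thm:tag}.

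Here is the idea. Given the stirring process, the currents at different times are linear forms in the same independent Bernoulli variables. By polarization, the conditional covariance of $J(s)$ and $J(t)$ is exactly
\[
\rho(1-\rho)\,\big[W(0,s)+W(0,t)-W(s,t)\big],
\]
where $W(s,t)$ counts the stirring trajectories that are to the left of the bond at time $s$ and to its right at time $t$. Each $W(s,t)$ has mean close to $\sqrt{|t-s|/2\pi}$, and its Laplace transform is at most that of a Poisson variable with the same mean. By H\"older's inequality, nothing about the joint law of these counts is needed to find the limiting logarithmic moment generating function of the current at several times. The G\"artner--Ellis theorem then gives the finite-dimensional MDP. The same Poisson bound yields a maximal inequality, which takes us from finitely many times to paths.

Apart from the construction of the process and the definition of the rate function, we quote only textbook facts: the central limit theorem, Hoeffding's inequality and the G\"artner--Ellis theorem in $\R^n$. The method depends on stirring, so it does not apply to the weakly asymmetric process of \cite{XZ3}.

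\subsection{Related literature}
Our tools are classical. The stirring construction is due to Harris \cite{H}. Counting the trajectories that cross a bond, and using their negative correlation, goes back to Arratia \cite{A83}. The resulting representation of the current at one time is in \cite{DF}, and the same count appears in recent exact computations of B\'enichou and Grabsch \cite{BG}. The Poisson bound is a case of Liggett's comparison inequality \cite[Proposition VIII.1.7]{L}, which was applied to large deviations in \cite{A85}; we include a proof.

The work closest in method is \cite{PS}. There, conditioning on the stirring process gives polynomial moment bounds and tightness, and the tagged particle is compared with the current following D\"urr, Goldstein and Lebowitz \cite{DGL}. Section \ref{sec:tight} is an exponential version of that argument. It uses chaining from a level that depends on the size of the deviation, a known device (see \cite{Di}). The passage from the current to the tagged particle also follows the plan of \cite{XZ1,XZ2}. What we add is the observation that these tools, together with the covariance identity above, give the whole sample path MDP. For large deviations, which correspond to $a_N=N$, see \cite{SV,IMS}.

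\subsection{Notation}
We fix $T>0$, $\rho\in(0,1)$ and positive numbers $a_N$ with
\begin{equation}\label{scale}
\theta_N:=\frac{a_N}{N}\to0,\qquad b_N:=\frac{a_N^2}{N}\to\infty .
\end{equation}
We write $\chi=\rho(1-\rho)$. The Skorohod space of real c\`adl\`ag functions on $[0,T]$ is $\Dcal$, and $\|\cdot\|_\infty$ is the supremum norm on it. The inner product and the norm of $L^2[0,T]$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Constants $C$ may change from line to line and never depend on $N$. We set $\inf\emptyset=+\infty$.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements, and Section \ref{sec:prelim} the facts about stirring. The rate function is related to its finite-dimensional versions in Section \ref{sec:rate}. Estimates that are uniform in time are proved in Section \ref{sec:tight}, and the theorems in Section \ref{sec:proof}. The appendix verifies the Poisson bound.

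\section{Model and results}\label{sec:results}

\subsection{Model}
The SSEP is the Markov process $\{\eta_t\}_{t\ge0}$ on $\{0,1\}^\Z$ whose generator is given on local functions by
\[
\mathcal Lf(\eta)=\frac12\sum_{x\in\Z}\big[f(\eta^{x,x+1})-f(\eta)\big],
\]
where $\eta^{x,x+1}$ is $\eta$ with the coordinates $x$ and $x+1$ interchanged. The product Bernoulli measure $\nu_\rho$ of density $\rho$ is invariant.

We say that random elements $Y^N$ of $\Dcal$ \emph{satisfy the MDP with rate function $\Ical$} if
\begin{align}
\limsup_{N\to\infty}\frac1{b_N}\log\P(Y^N\in\Ccal)&\le-\inf_{\Ccal}\Ical,\label{upper}\\
\liminf_{N\to\infty}\frac1{b_N}\log\P(Y^N\in\Ocal)&\ge-\inf_{\Ocal}\Ical\label{lower}
\end{align}
for all Borel sets $\Ccal,\Ocal\subseteq\Dcal$ that are respectively closed and open for $\|\cdot\|_\infty$. The uniform topology is finer than the Skorohod topology, so this includes the MDP in the Skorohod topology stated in \cite{XZ2}.

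\subsection{MDP for the current}
Fractional Brownian motion of Hurst index $1/4$ has covariance
\[
a(t,s)=\tfrac12\big(\sqrt t+\sqrt s-\sqrt{|t-s|}\big).
\]
Its Volterra kernel \cite{DU} is
\[
\Kcal(t,s)=\frac{(t-s)^{-1/4}}{\sqrt V\,\Gamma(3/4)}\;{}_2F_1\Big(\frac14,-\frac14;\frac34;1-\frac ts\Big)\one\{0<s<t\},
\qquad V=\frac{8\Gamma(3/2)\cos(\pi/4)}{\pi}.
\]
The only property of the kernel that we use is
\begin{equation}\label{kernel}
\langle\Kcal(t,\cdot),\Kcal(s,\cdot)\rangle=a(t,s),\qquad 0\le s,t\le T .
\end{equation}
For $h\in L^2[0,T]$ put $\Kcal h(t)=\langle\Kcal(t,\cdot),h\rangle$, and define
\[
\Ical_{path}(f)=\inf\big\{\tfrac12\|h\|_2^2:\ \Kcal h=f\big\},\qquad f\in\Dcal .
\]
There is at most one such $h$ \cite{DU}, so this is the rate function of \cite{XZ2}.

Let $J(t)=J_{-1,0}(t)$ be the number of particle jumps from $-1$ to $0$ during $[0,t]$, minus the number from $0$ to $-1$.

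\begin{theorem}\label{thm:cur}
Assume \eqref{scale} and start the SSEP from $\nu_\rho$. Then $J^N:=\{J(tN^2)/a_N\}_{0\le t\le T}$ satisfies the MDP with rate function
\[
\Ical_{cur}=\sigma_J^{-2}\,\Ical_{path},\qquad \sigma_J^2=\sqrt{2/\pi}\,\rho(1-\rho).
\]
\end{theorem}

\subsection{MDP for the tagged particle}
Let $\nu_\rho^*=\nu_\rho(\,\cdot\mid\eta(0)=1)$. For the process started from $\nu_\rho^*$, let $X(t)$ be the position at time $t$ of the particle that starts at the origin.

\begin{theorem}\label{thm:tag}
Assume \eqref{scale} and start the SSEP from $\nu_\rho^*$. Then $X^N:=\{X(tN^2)/a_N\}_{0\le t\le T}$ satisfies the MDP with rate function
\[
\Ical_{tag}=\sigma_X^{-2}\,\Ical_{path},\qquad \sigma_X^2=\sqrt{2/\pi}\,(1-\rho)/\rho .
\]
\end{theorem}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{The stirring representation}
Attach independent Poisson clocks of rate $1/2$ to the bonds of $\Z$, and let $\Fcal$ be the $\sigma$-field they generate. Place a marker on every site, and swap the two markers on a bond whenever its clock rings. Let $\xi^x_t$ be the position at time $t$ of the marker that starts at $x$. Almost surely, for every $t$ there are bonds arbitrarily far out on both sides that have not rung by time $t$. Hence $x\mapsto\xi_t^x$ is a well-defined bijection of $\Z$, and only finitely many markers cross a given bond by time $t$. Each $\xi^x-x$ has the law of the rate one simple random walk $S$ started at $0$.

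Take $\eta_0$ with law $\nu_\rho$, independent of $\Fcal$, and set $\eta_t(\xi^x_t)=\eta_0(x)$. This is the SSEP started from $\nu_\rho$ \cite{H,L}. Let $\eta^*_t$ be built from the same clocks after resetting $\eta_0(0)$ to $1$. This is the SSEP started from $\nu^*_\rho$. From now on $\P$ is the probability on this common space, $J$ and $J^*$ are the currents of $\eta$ and $\eta^*$, and $X$ is the tagged particle of $\eta^*$. Since $\eta_s$ has law $\nu_\rho$ and is independent of the rings after time $s$, the process $J$ has stationary increments.

For $x\in\Z$ and $s,t\ge0$, define the $\Fcal$-measurable variables
\[
\phi_x(t)=\one\{\xi^x_t\ge0\}-\one\{x\ge0\},\qquad W(s,t)=\#\{x:\ \xi^x_s<0\le\xi^x_t\}.
\]

\begin{lemma}\label{lem:rep}
Almost surely, for all $s,t\ge0$ we have $W(s,t)=W(t,s)$ and
\begin{gather}
J(t)=\sum_x\big(\eta_0(x)-\rho\big)\phi_x(t),\label{linear}\\
\sum_x\phi_x(s)\phi_x(t)=W(0,s)+W(0,t)-W(s,t).\label{polar}
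\end{gather}
Formula \eqref{linear} also holds with $J^*,\eta_0^*$ in place of $J,\eta_0$.
\end{lemma}

\begin{proof}
The $\phi_x$ change only when the bond $(-1,0)$ rings, and then one marker crosses it in each direction. So $\sum_x\phi_x(t)=0$ for all $t$. At such a ring both $J(t)$ and $\sum_x\eta_0(x)\phi_x(t)$ change by $\eta_{t-}(-1)-\eta_{t-}(0)$. This proves \eqref{linear}, whatever the initial configuration.

The difference $\phi_x(t)-\phi_x(s)$ is $1$ for $W(s,t)$ values of $x$, is $-1$ for $W(t,s)$ values, and is $0$ otherwise. These differences sum to zero. Hence $W(s,t)=W(t,s)$ and $\sum_x(\phi_x(t)-\phi_x(s))^2=2W(s,t)$. Since $\phi_x(0)=0$, polarization gives \eqref{polar}.
\end{proof}

\subsection{Exponential moments}
Relabelling the markers by their positions at time $\min\{s,t\}$ shows that $W(s,t)$ has the law of $W(0,|t-s|)$. Its mean is $m(|t-s|)$, where
\[
m(t)=\sum_{x<0}\P(x+S_t\ge0)=\tfrac12\E|S_t| .
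\]
The identity $\E S_t^2=t$ and the central limit theorem give
\begin{equation}\label{mean}
m(t)\le\sqrt t,\qquad \lim_{t\to\infty}m(t)/\sqrt t=1/\sqrt{2\pi}.
\end{equation}
The next lemma is the Poisson bound mentioned in the introduction. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:poisson}
For all $s,t\ge0$ and all $\theta\in\R$,
\[
\log\E e^{\theta W(s,t)}\le(e^\theta-1)\,m(|t-s|).
\]
\end{lemma}

Let $\psi(v)=\log\E e^{v(\eta_0(0)-\rho)}$. Then $\psi(0)=\psi'(0)=0$ and $\psi''(0)=\chi$. Also $\psi''\le1/4$, since $\psi''(v)$ is the variance of a Bernoulli variable. Therefore
\begin{equation}\label{psi}
\psi(v)\le v^2/8\quad\text{for all }v,\qquad \psi(v)=\chi v^2/2+O(|v|^3)\quad\text{as }v\to0 .
\end{equation}

\begin{lemma}\label{lem:tail}
For all $s,t\ge0$ and $u>0$,
\[
\P\big(|J(s+t)-J(s)|>2t^{1/4}\sqrt u+2u\big)\le2e^{-u}.
\]
\end{lemma}

\begin{proof}
We may assume $s=0$ and $t>0$. By \eqref{polar}, $\sum_x\phi_x(t)^2=2W(0,t)$. Conditioning on $\Fcal$ in \eqref{linear}, and then using \eqref{psi}, Lemma \ref{lem:poisson} and \eqref{mean}, we get for $|\theta|\le1$
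\[
\E e^{\theta J(t)}=\E\exp\Big\{\sum_x\psi(\theta\phi_x(t))\Big\}\le\E e^{\theta^2W(0,t)/4}\le e^{\theta^2\sqrt t}.
\]
The choice $\theta=\min\{1,t^{-1/4}\sqrt u\}$ satisfies $\theta^2\sqrt t\le u$ and $\theta(2t^{1/4}\sqrt u+2u)\ge2u$. Now apply Markov's inequality to $e^{\pm\theta J(t)}$.
\end{proof}

We will also use that a Poisson variable $R$ of mean at most one satisfies
\begin{equation}\label{rings}
\P(R>r)\le e^{-r}\,\E e^R\le6e^{-r}.
\end{equation}

\section{Variational formula for the rate function}\label{sec:rate}

This section records two standard Hilbert space consequences of \eqref{kernel}.

\begin{lemma}\label{lem:good}
If $\Ical_{cur}(f)<\infty$, then
\begin{equation}\label{holder}
|f(t)-f(s)|^2\le2\sigma_J^2\,\Ical_{cur}(f)\sqrt{|t-s|},\qquad 0\le s,t\le T.
\end{equation}
For every $c<\infty$, the set $\{\Ical_{cur}\le c\}$ is compact for $\|\cdot\|_\infty$.
\end{lemma}

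\begin{proof}
By \eqref{kernel}, $\|\Kcal(t,\cdot)-\Kcal(s,\cdot)\|_2^2=\sqrt{|t-s|}$, so \eqref{holder} follows from the Cauchy--Schwarz inequality. If $\Ical_{cur}(f_n)\le c$, write $f_n=\Kcal h_n$ with $\|h_n\|_2^2\le2\sigma_J^2c+1/n$. Along a subsequence, $h_n$ converges weakly to some $h$ with $\|h\|_2^2\le2\sigma_J^2c$. Then $f_n\to\Kcal h$ pointwise, and \eqref{holder} makes the convergence uniform.
\end{proof}

Given $t_1,\dots,t_n\in[0,T]$, define for $\lambda,\alpha\in\R^n$
\[
\Lambda(\lambda)=\frac{\sigma_J^2}{2}\sum_{i,j=1}^n\lambda_i\lambda_j\,a(t_i,t_j),\qquad
\Lambda^*(\alpha)=\sup_{\lambda\in\R^n}\{\lambda\cdot\alpha-\Lambda(\lambda)\}.
\]

\begin{proposition}\label{prop:var}
For every $\alpha\in\R^n$,
\[
\Lambda^*(\alpha)=\inf\{\Ical_{cur}(f):\ f(t_j)=\alpha_j\text{ for }1\le j\le n\}.
\]
\end{proposition}

\begin{proof}
Put $g_\lambda=\sum_j\lambda_j\Kcal(t_j,\cdot)$, so that $\Lambda(\lambda)=\sigma_J^2\|g_\lambda\|_2^2/2$. If $\Kcal h(t_j)=\alpha_j$ for all $j$, then for every $\lambda$,
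\[
\lambda\cdot\alpha-\Lambda(\lambda)=\langle g_\lambda,h\rangle-\frac{\sigma_J^2}2\|g_\lambda\|_2^2\le\frac{\|h\|_2^2}{2\sigma_J^2}.
\]
Thus $\Lambda^*(\alpha)$ is at most the infimum. Conversely, suppose $\Lambda^*(\alpha)<\infty$. A quadratic polynomial that is bounded above attains its maximum, and at a maximizer $\lambda$ we have $\alpha_j=\sigma_J^2\sum_i\lambda_ia(t_i,t_j)$. Then $h=\sigma_J^2g_\lambda$ satisfies $\Kcal h(t_j)=\alpha_j$ and gives equality in the last display.
\end{proof}

\section{Exponential tightness}\label{sec:tight}

We need exponential tightness in the following form: both $J^N$ and $\rho X^N$ are close to a step function made from finitely many values of $J^N$. For $k\ge1$ and $f\in\Dcal$, define
\[
\pi_kf(t)=f\big(\tfrac Tk\lfloor kt/T\rfloor\big),\qquad 0\le t\le T .
\]

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
There is an absolute constant $C_0$ such that for all $t,u\ge1$,
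\[
\P\Big(\sup_{0\le s\le t}|J(s)|>C_0\big(t^{1/4}\sqrt u+u\big)\Big)\le10e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $q=\lceil e^u\rceil$ and $L=1+\lfloor u^{-1}\log t\rfloor$. Then $e\le q\le e^{2u}$ and $q^L\ge t$. For $s\in[0,t)$ and $0\le\ell\le L$, let $s_\ell$ be the largest integer multiple of $tq^{-\ell}$ not exceeding $s$. In particular $s_0=0$.

Fix $1\le\ell\le L$. As $s$ varies, the pair $(s_{\ell-1},s_\ell)$ takes $q^\ell$ values, and $0\le s_\ell-s_{\ell-1}\le te^{1-\ell}$. Apply Lemma \ref{lem:tail} to each pair, with $3\ell u$ in place of $u$. Outside an event of probability at most $2q^\ell e^{-3\ell u}\le2e^{-\ell u}$,
\[
|J(s_\ell)-J(s_{\ell-1})|\le2t^{1/4}e^{(1-\ell)/4}\sqrt{3\ell u}+6\ell u\qquad\text{for all }s\in[0,t).
\]
The $q^L$ intervals of the finest grid have length at most one. By \eqref{rings}, outside an event of probability at most $6q^Le^{-3Lu}\le6e^{-u}$, the bond $(-1,0)$ rings at most $3Lu$ times in each of them. In that case $|J(s)-J(s_L)|\le3Lu$ for all $s\in[0,t)$.

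The exceptional events have total probability at most $2\sum_{\ell\ge1}e^{-\ell u}+6e^{-u}\le10e^{-u}$. Off these events, summing the increments gives
\[
\sup_{0\le s<t}|J(s)|\le Ct^{1/4}\sqrt u+9L^2u .
\]
To finish, note that $L^2u\le2u+2(\log t)^2\le2u+Ct^{1/4}\sqrt u$, and that $J(t)=J(t-)$ almost surely.
\end{proof}

\begin{remark}
We will take $t$ of order $N^2$ and $u$ of order $b_N$. Under the assumption $a_N\gg\sqrt{N\log N}$ of \cite{XZ2}, this gives $L=1$ for large $N$, and the proof is a union bound over a single grid. The further levels serve only to remove the logarithm.
\end{remark}

\subsection{Exponential tightness of the current}

\begin{lemma}\label{lem:cur}
For all $r>0$ and $0<\tau\le T$,
\begin{equation}\label{sup}
\limsup_{N\to\infty}\frac1{b_N}\log\P\Big(\sup_{0\le t\le\tau}|J^N(t)|>r\Big)\le-\frac{r^2}{4C_0^2\sqrt\tau}.
\end{equation}
Consequently, for every $\varepsilon>0$,
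\begin{equation}\label{step}
\lim_{k\to\infty}\limsup_{N\to\infty}\frac1{b_N}\log\P\big(\|J^N-\pi_kJ^N\|_\infty>\varepsilon\big)=-\infty .
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:max} with $t=\tau N^2$ and $u=b_Nr^2/(4C_0^2\sqrt\tau)$. Then $C_0t^{1/4}\sqrt u=ra_N/2$, while $u\to\infty$ and $u=o(a_N)$ by \eqref{scale}. This proves \eqref{sup}. By stationarity of the increments, the probability in \eqref{step} is at most $k\,\P(\sup_{t\le T/k}|J^N(t)|>\varepsilon)$, so \eqref{step} follows from \eqref{sup}.
\end{proof}

\subsection{Exponential tightness of the tagged particle}
It is enough to compare the tagged particle with the current.

\begin{lemma}\label{lem:tag}
For every $\varepsilon>0$,
\[
\lim_{N\to\infty}\frac1{b_N}\log\P\big(\|\rho X^N-J^N\|_\infty>\varepsilon\big)=-\infty .
\]
\end{lemma}

\begin{proof}
Let
\[
H_t(x)=\sum_{y=0}^{x-1}\eta_t(y)\quad\text{for }x\ge0,\qquad H_t(x)=-\sum_{y=x}^{-1}\eta_t(y)\quad\text{for }x<0,
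\]
and define $H^*_t$ in the same way from $\eta^*_t$. Number the particles of $\eta^*$ from left to right, giving the tagged particle the number $0$. Their order never changes, so the particles in $[0,\infty)$ at time $t$ are those with number at least $-J^*(t)$. Counting the particles between the origin and the tagged one gives $J^*(t)=H^*_t(X(t))$. Now $|J^*(t)-J(t)|\le1$ by \eqref{linear}, and $\eta^*_t$ agrees with $\eta_t$ off the site $\xi^0_t$. Hence
\begin{equation}\label{order}
|J(t)-H_t(X(t))|\le2\qquad\text{for all }t\ge0 .
\end{equation}

Fix $0<\delta<\min\{\rho/2,\varepsilon/4\}$. Put $r_x=\delta(a_N+|x|)/2$ and
\[
G_N=\big\{|H_t(x)-\rho x|\le2r_x\text{ for all }x\in\Z\text{ and }0\le t\le TN^2\big\}.
\]
Let $x\ne0$ and let $i\ge0$ be an integer. Since $\eta_i$ has law $\nu_\rho$, Hoeffding's inequality gives
\[
\P\big(|H_i(x)-\rho x|>r_x\big)\le2e^{-2r_x^2/|x|}\le2e^{-\delta r_x}.
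\]
For $t\in[i,i+1]$, the difference $|H_t(x)-H_i(x)|$ is at most the number of rings of the bonds $(-1,0)$ and $(x-1,x)$ during $[i,i+1]$. By \eqref{rings}, this number exceeds $r_x$ with probability at most $6e^{-r_x}$. Summing over $i$ and $x$,
\[
\P(G_N^c)\le(TN^2+1)\sum_{x\ne0}8e^{-\delta r_x}\le C(\delta,T)\,N^2e^{-\delta^2a_N/2}.
\]
Both $\log N$ and $b_N$ are $o(a_N)$, so $b_N^{-1}\log\P(G_N^c)\to-\infty$.

On $G_N$, for $t\le TN^2$, \eqref{order} shows that $D=|\rho X(t)-J(t)|$ satisfies
\[
D\le2+\delta a_N+\delta|X(t)|\le2+\delta a_N+\frac\delta\rho\big(|J(t)|+D\big).
\]
Since $\delta/\rho<1/2$, we obtain on $G_N$
\[
\|\rho X^N-J^N\|_\infty\le\frac4{a_N}+2\delta+\frac{2\delta}\rho\|J^N\|_\infty .
\]
For large $N$, the event in the lemma is therefore contained in $G_N^c\cup\{\|J^N\|_\infty>\rho\varepsilon/(4\delta)\}$. Apply \eqref{sup} with $\tau=T$ and let $\delta\to0$.
\end{proof}

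\section{Proof of Theorems \ref{thm:cur} and \ref{thm:tag}}\label{sec:proof}

The remaining ingredient is the finite-dimensional MDP for the current.

\begin{lemma}\label{lem:fd}
Let $t_1,\dots,t_n\in[0,T]$. The vectors $(J^N(t_1),\dots,J^N(t_n))$ satisfy the large deviation principle in $\R^n$ with speed $b_N$ and rate function $\Lambda^*$.
\end{lemma}

We deduce the theorems first and prove the lemma afterwards.

\begin{proof}[Proof of Theorems \ref{thm:cur} and \ref{thm:tag}]
Let $Y^N$ be either $J^N$ or $\rho X^N$. We show that $Y^N$ satisfies the MDP with rate function $\Ical_{cur}$. This gives both theorems, because $\Ical_{cur}(\rho f)=\rho^2\Ical_{cur}(f)=\Ical_{tag}(f)$. By Lemmas \ref{lem:cur} and \ref{lem:tag}, for every $\varepsilon>0$,
\[
M_k(\varepsilon):=-\limsup_{N\to\infty}\frac1{b_N}\log\P\big(\|Y^N-\pi_kJ^N\|_\infty>\varepsilon\big)\longrightarrow+\infty\qquad\text{as }k\to\infty .
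\]
Below, Lemma \ref{lem:fd} and Proposition \ref{prop:var} are applied to the times $jT/k$, $0\le j\le k$.

\smallskip
\emph{Upper bound.} Let $\Ccal$ be as in \eqref{upper}, and let $\Ccal_\varepsilon$ be the closed set of paths at uniform distance at most $\varepsilon$ from $\Ccal$. Then
\[
\P(Y^N\in\Ccal)\le\P(\pi_kJ^N\in\Ccal_\varepsilon)+\P\big(\|Y^N-\pi_kJ^N\|_\infty>\varepsilon\big).
\]
The step function $\pi_kJ^N$ depends continuously on its $k+1$ values. So Lemma \ref{lem:fd} and Proposition \ref{prop:var} give
\[
\limsup_{N\to\infty}\frac1{b_N}\log\P(\pi_kJ^N\in\Ccal_\varepsilon)\le-\inf\{\Ical_{cur}(f):\ \pi_kf\in\Ccal_\varepsilon\}.
\]
If $\pi_kf\in\Ccal_\varepsilon$, then either $f\in\Ccal_{2\varepsilon}$ or $\|f-\pi_kf\|_\infty>\varepsilon$. In the second case \eqref{holder} bounds $\Ical_{cur}(f)$ from below. Thus
\[
\limsup_{N\to\infty}\frac1{b_N}\log\P(Y^N\in\Ccal)\le-\min\Big\{\inf_{\Ccal_{2\varepsilon}}\Ical_{cur},\ \frac{\varepsilon^2\sqrt{k/T}}{2\sigma_J^2},\ M_k(\varepsilon)\Big\}.
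\]
Let $k\to\infty$, so that only the first term remains. For any $c<\inf_\Ccal\Ical_{cur}$, the compact set $\{\Ical_{cur}\le c\}$ is disjoint from $\Ccal$, and hence from $\Ccal_{2\varepsilon}$ when $\varepsilon$ is small. This proves \eqref{upper}.

\smallskip
\emph{Lower bound.} Let $\Ocal$ be as in \eqref{lower} and let $f\in\Ocal$ have $\Ical_{cur}(f)<\infty$. Choose $\varepsilon>0$ such that $\Ocal$ contains the uniform ball of radius $3\varepsilon$ around $f$. Then choose $k$ such that $M_k(\varepsilon)>\Ical_{cur}(f)$ and, by \eqref{holder}, $\|f-\pi_kf\|_\infty<\varepsilon$. We have
\[
\P(Y^N\in\Ocal)\ge\P\big(\|\pi_kJ^N-\pi_kf\|_\infty<\varepsilon\big)-\P\big(\|Y^N-\pi_kJ^N\|_\infty>\varepsilon\big).
\]
By Lemma \ref{lem:fd} and Proposition \ref{prop:var}, the first term on the right is at least $\exp\{-b_N(\Ical_{cur}(f)+o(1))\}$. The second is negligible in comparison, by the choice of $k$. This proves \eqref{lower}.
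\end{proof}

\subsection{Proof of Lemma \ref{lem:fd}}
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following form. Let $b_N\to\infty$ and let $Z_N$ be random vectors in $\R^n$. If $b_N^{-1}\log\E e^{b_N\lambda\cdot Z_N}$ converges for every $\lambda\in\R^n$ to a finite differentiable function of $\lambda$, then $Z_N$ satisfies the large deviation principle with speed $b_N$, and the rate function is the Legendre transform of the limit.

It therefore suffices to show that, for each fixed $\lambda\in\R^n$,
\begin{equation}\label{mgf}
\lim_{N\to\infty}\frac1{b_N}\log\E\exp\Big\{b_N\sum_{j=1}^n\lambda_jJ^N(t_j)\Big\}=\Lambda(\lambda).
\end{equation}
Constants below may depend on $\lambda$, $n$, $\rho$ and $T$.

\smallskip
\emph{Step 1: averaging over the initial configuration.} Put
\[
c_x=\sum_{j=1}^n\lambda_j\phi_x(t_jN^2),\qquad V_N=\sum_xc_x^2 .
\]
The $c_x$ are $\Fcal$-measurable, only finitely many are nonzero, and $|c_x|\le\sum_j|\lambda_j|$. Since $b_N/a_N=\theta_N$, \eqref{linear} gives
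\[
\E\Big[\exp\Big\{b_N\sum_j\lambda_jJ^N(t_j)\Big\}\,\Big|\,\Fcal\Big]=\exp\Big\{\sum_x\psi(\theta_Nc_x)\Big\}.
\]
By \eqref{psi}, $|\psi(\theta_Nc_x)-\frac12\chi\theta_N^2c_x^2|\le C\theta_N^3c_x^2$. Hence, with the deterministic numbers $\gamma_N^\pm=\frac12\chi\theta_N^2\pm C\theta_N^3$,
\begin{equation}\label{sandwich}
\E e^{\gamma_N^-V_N}\le\E\exp\Big\{b_N\sum_j\lambda_jJ^N(t_j)\Big\}\le\E e^{\gamma_N^+V_N}.
\end{equation}

\smallskip
\emph{Step 2: averaging over the clocks.} By \eqref{polar},
\begin{equation}\label{V}
V_N=\sum_{i,j=1}^n\lambda_i\lambda_j\big[W(0,t_iN^2)+W(0,t_jN^2)-W(t_iN^2,t_jN^2)\big].
\end{equation}
Together with \eqref{mean}, this yields
\begin{equation}\label{EV}
\lim_{N\to\infty}\frac{\E V_N}N=\sqrt{\frac2\pi}\sum_{i,j=1}^n\lambda_i\lambda_j\,a(t_i,t_j)=\frac2\chi\Lambda(\lambda).
\end{equation}
Write \eqref{V} as $V_N=\sum_{\ell=1}^pw_\ell W_\ell$, where $p=3n^2$, the real coefficients $w_\ell$ do not depend on $N$, and each $W_\ell$ is one of the counts in \eqref{V}. By \eqref{mean}, $\E W_\ell\le N\sqrt T$. For $|\gamma|\le1$, Jensen's inequality, H\"older's inequality and Lemma \ref{lem:poisson} give in turn
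\[
\gamma\,\E V_N\le\log\E e^{\gamma V_N}\le\frac1p\sum_{\ell=1}^p\log\E e^{p\gamma w_\ell W_\ell}
\le\frac1p\sum_{\ell=1}^p\big(e^{p\gamma w_\ell}-1\big)\E W_\ell\le\gamma\,\E V_N+C\gamma^2N .
\]
Take $\gamma=\gamma_N^\pm$ and divide by $b_N=N\theta_N^2$. By \eqref{EV},
\[
\frac1{b_N}\log\E e^{\gamma_N^\pm V_N}=\frac{\gamma_N^\pm}{\theta_N^2}\cdot\frac{\E V_N}N+O(\theta_N^2)\longrightarrow\Lambda(\lambda).
\]
In view of \eqref{sandwich}, this proves \eqref{mgf}. \qed

\appendix

\section{Calculations}\label{app}

\subsection{Proof of Lemma \ref{lem:poisson}}
This is the usual argument for Liggett's comparison inequality, in the case of a product function. We may assume $s=0$. For $0\le r\le t$ and $y\in\Z$, let
\[
v_r(y)=\E e^{\theta\one\{y+S_{t-r}\ge0\}}=1+(e^\theta-1)\,\P(y+S_{t-r}\ge0).
\]
This function is positive and bounded, and $\partial_rv_r(y)=-\frac12\sum_{z=y\pm1}(v_r(z)-v_r(y))$. For a finite set $A\subset\Z$, put $F_r(A)=\prod_{y\in A}v_r(y)$.

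Fix $n\ge1$. The set $A_r=\{\xi^x_r:-n\le x<0\}$ is a Markov chain with bounded rates, in which each point moves to each neighboring site outside the set at rate $1/2$. Call its generator $\mathcal G$. In $(\partial_r+\mathcal G)F_r(A)$, the terms coming from neighbors outside $A$ cancel. What is left is
\begin{align*}
(\partial_r+\mathcal G)F_r(A)&=-\frac12\sum_{\substack{y,z\in A\\|y-z|=1}}\big(v_r(z)-v_r(y)\big)\,v_r(z)\,F_r(A\setminus\{y,z\})\\
&=-\frac12\sum_{y:\,\{y,y+1\}\subseteq A}\big(v_r(y+1)-v_r(y)\big)^2F_r(A\setminus\{y,y+1\})\le0 .
\end{align*}
Hence $\E F_t(A_t)\le F_0(A_0)$. Using $1+z\le e^z$ in each factor of $F_0(A_0)$, we find
\[
\E\exp\Big\{\theta\sum_{x=-n}^{-1}\one\{\xi^x_t\ge0\}\Big\}\le\exp\Big\{(e^\theta-1)\sum_{x=-n}^{-1}\P(x+S_t\ge0)\Big\}.
\]
As $n\to\infty$, the two sums converge to $W(0,t)$ and $m(t)$. Fatou's lemma completes the proof. \qed

\end{document}
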